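\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newcommand{\Cr}{\operatorname{cr}}
\newcommand{\GH}{\operatorname{GH}}
\newcommand{\Cn}{\overline{C}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The crossing number of the complement of a cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1cm}

\begin{abstract}
Let $\Cn_n$ be the graph obtained from $K_n$ by deleting the edges of a Hamilton
cycle. In 1973 Guy and Hill conjectured a formula for its crossing number, and
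verified it for $n\le 10$. We prove their conjecture:
\begin{itemize}
\item[(i)] $\Cr(\Cn_n)=(n-3)^2(n-5)^2/64$ for odd $n$; and
\item[(ii)] $\Cr(\Cn_n)=n(n-4)(n-6)^2/64$ for even $n$.
\end{itemize}
As a consequence, the value in (i) is also the crossing number of the complement
of a path on an odd number $n\ge7$ of vertices. The proof attaches a quadratic
form to the rotation at each vertex of a drawing. A drawing with too few
crossings gives a nonzero solution of a linear system involving these forms. We
use the cyclic symmetry of $\Cn_n$ to split this system into tridiagonal blocks,
and show that each block has only the zero solution.
\end{abstract}

\section{Introduction}

Soon after Harary and Hill~\cite{hararyhill} drew attention to the crossing
number of the complete graph, Guy and Hill~\cite{guyhill} asked how many
crossings can be saved by removing a Hamilton cycle. The graph that remains is
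the complement $\Cn_n$ of the cycle $C_n$.

In a \emph{drawing} of a graph, the vertices are distinct points of the plane and
each edge is an arc that joins its ends and contains no other vertex. No three
edges pass through a common interior point. The \emph{crossing number} $\Cr(G)$
is the least number of intersections of edge interiors in a drawing of $G$, and a
drawing that attains it is \emph{optimal}. As is well known, an optimal drawing
may be taken to be polygonal, all its intersections are proper crossings, and
two edges that cross in it have four distinct ends. The \emph{rotation} at a
vertex is the counterclockwise cyclic order in which the edges leave it.

Define
\[
\GH(n)=
\begin{cases}
\frac1{64}(n-3)^2(n-5)^2, & n \text{ odd},\\[2pt]
\frac1{64}\,n(n-4)(n-6)^2, & n \text{ even}.
\end{cases}
\]
By constructing drawings, Guy and Hill~\cite{guyhill} proved that
\begin{equation}\label{upper}
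\Cr(\Cn_n)\le \GH(n)\qquad\text{for all } n\ge3 .
\end{equation}
They conjectured that these drawings are optimal:
\[
\Cr(\Cn_n)\stackrel{?}{=}\GH(n),\qquad\text{for all } n\ge 3 .
\]
They confirmed this for $n\le10$, and observed that each odd case implies the
next even case. Their general lower bound is asymptotic to $n^4/80$, which is
$0.8$ of the conjectured value. This is the state of the problem recorded in the
survey of Clancy, Haythorpe and Newcombe~\cite{survey}.

Very recently OpenAI~\cite{openai} proved the Harary--Hill Conjecture, that is,
\[
\Cr(K_n)=H(n):=\frac14\Bigl\lfloor\frac n2\Bigr\rfloor
\Bigl\lfloor\frac{n-1}2\Bigr\rfloor\Bigl\lfloor\frac{n-2}2\Bigr\rfloor
\Bigl\lfloor\frac{n-3}2\Bigr\rfloor ;
\]
see also the expositions by Balko~\cite{balko} and Salazar~\cite{salazar}.
Each of the $n$ deleted edges can be put back at a cost of $O(n^2)$ crossings, so
this theorem gives $\Cr(\Cn_n)\ge\GH(n)-O(n^3)$. It thus determines the leading
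term. However, the whole saving $H(n)-\GH(n)$ that Guy and Hill asked about is
itself of order $n^3$.

Our main result is that the conjecture is true.

\begin{theorem}\label{main}
For every integer $n\ge3$, $\Cr(\Cn_n)=\GH(n)$.
\end{theorem}

In outline, the proof resembles the work of de Klerk, Maharry, Pasechnik,
Richter and Salazar~\cite{dmprs} on $K_{m,n}$. Building on
Kleitman~\cite{kleitman} and Woodall~\cite{woodall}, they pass from a drawing to
a quadratic form governed by rotations, use a symmetry group to put the resulting
problem in block form, and finish with a certificate of positivity. Our proof has
three analogous steps, with two differences. We need our forms to be nondegenerate,
whereas they need to bound a minimum. Also, our blocks can be treated by hand for
all $n$, with a diagonal dominance argument in place of semidefinite programming.

To get from forms to crossings we evaluate polynomials at the crossings and count
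dimensions, using signed intersection numbers in the spirit of
Tutte~\cite{tutte}. As we understand it, this is the method of~\cite{openai}, and
we claim no originality for that framework (Lemmas~\ref{intersection},
\ref{count} and~\ref{rotation}, and the final division argument). We prove all we
need of it, so that (\ref{upper}) is the only substantial result quoted in the
proof of Theorem~\ref{main}.

What is new is the treatment of the deleted cycle. We label the vertices by roots
of unity, so that a single quadratic polynomial vanishes on all $n$ deleted
edges. This leads to a space of polynomials of dimension exactly $\GH(n)$ for odd
$n$. The price is that the obvious test polynomials no longer separate the
vertices: they miss two of the $n$ characters of the cyclic group. The heart of
the proof is to recover these two characters.

In Section~\ref{setup} we bound the number of crossings in terms of the kernel of
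an evaluation map (Lemma~\ref{count}). In Section~\ref{kernel} we show that this
kernel is zero (Proposition~\ref{trivial}) and deduce Theorem~\ref{main}.
Section~\ref{consequences} gives consequences for complements of paths and for
optimal drawings.

\section{A bilinear identity yielding a lower bound for $\Cr(\Cn_n)$}\label{setup}

The purpose of this section is to prove Lemma~\ref{count}. Throughout this
section and the next, $n=2r+1\ge7$ is odd and $\dd$ is an optimal drawing of
$\Cn_n$, except in the proof of Theorem~\ref{main} at the end. Note that
$\GH(n)=\binom{r-1}{2}^2$.

Let $\theta=2\pi/n$ and $\zeta=e^{\sqrt{-1}\,\theta}$. We take as vertex set the
set $V$ of $n$-th roots of unity, and as deleted edges the pairs $\{v,\zeta v\}$,
which we call \emph{missing pairs}. These labels have nothing to do with the
positions of the vertices in $\dd$. Let $N(v)$ be the set of the $2r-2$
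neighbours of $v$. The symmetric polynomial
\[
c(x,y)=(y-\zeta x)(y-\zeta^{-1}x)=x^2-2\cos\theta\,xy+y^2
\]
vanishes on every missing pair and on no edge. We shall also use that
\begin{equation}\label{roots}
\sum_{y\in V}y\,f(y)=0\qquad\text{for every polynomial $f$ of degree at most } n-2 .
\end{equation}

For each $v$, cut the rotation at $v$ to obtain a linear order on $N(v)$. Let
$\eps_v(y,y')$ be $1$ if $y$ precedes $y'$, $-1$ if $y$ follows $y'$, and $0$ if
$y=y'$. For each crossing $\chi$ of $\dd$, name and orient its two edges
$e_\chi,e'_\chi$ so that their directions at $\chi$, in this order, form a
positive basis of the plane.

A \emph{circulation} is a function $\phi:V\times V\to\CC$ that is supported on
the edges and satisfies $\phi(x,y)=-\phi(y,x)$ and $\sum_y\phi(x,y)=0$ for all
$x$.

\begin{lemma}\label{intersection}
For any two circulations $\phi$ and $\psi$,
\[
\sum_\chi\bigl(\phi(e_\chi)\psi(e'_\chi)-\phi(e'_\chi)\psi(e_\chi)\bigr)
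+\frac12\sum_{v\in V}\ \sum_{y,y'\in N(v)}\eps_v(y,y')\,\phi(v,y)\,\psi(v,y')=0 .
\]
\end{lemma}

\begin{proof}
Put a small disc around each vertex. Make a second copy of $\dd$, in general
position with respect to the first, in which each edge runs closely alongside the
original, on one side of it, outside the discs. Regard $\phi$ as a $1$-cycle on
the first copy and $\psi$ as a $1$-cycle on the second. Two $1$-cycles in the
plane have signed intersection number zero. The intersections outside the discs
occur in pairs near the crossings of $\dd$, and contribute the first sum.

The contribution of the disc at $v$ depends only on the weighted points at which
the two cycles meet its boundary. Order these points counterclockwise, starting
from the cut. The contribution is the sum of $\phi(v,y)\psi(v,y')$ over the pairs
$(y,y')$ for which the first copy of $vy$ precedes the second copy of $vy'$.
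Indeed, by bilinearity it is enough to check this for two oriented chords, and
both quantities are then the sign of the crossing if the chords interlace and $0$
otherwise. Since $\sum_y\phi(v,y)=0$, the contribution equals
\[
\frac12\sum_{y,y'}\eps_v(y,y')\phi(v,y)\psi(v,y')
+\frac12\sum_y\delta_v(y)\phi(v,y)\psi(v,y),
\]
where $\delta_v(y)=1$ if the first copy of $vy$ precedes the second copy, and
$\delta_v(y)=-1$ otherwise. We have $\delta_v(y)=-\delta_y(v)$ and
$\phi(v,y)\psi(v,y)=\phi(y,v)\psi(y,v)$. So the terms involving $\delta$ cancel
when we sum over $v$.
\end{proof}

We apply this to circulations given by polynomials. We use the following spaces.
\begin{itemize}
\item $\cP_d$ consists of the complex polynomials in two variables of degree at
most $d$ in each variable.
\item $\cS_d$ consists of the symmetric members of $\cP_d$. Its dimension is
$\binom{d+2}{2}$.
\item $\cI_d$ consists of the members of $\cS_d$ that vanish on all missing pairs.
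\end{itemize}
An element of $\cS_d\otimes\cS_d$ is a polynomial $F(x,y;x',y')$, and so has a
value $F(e;e')$ at any two edges $e,e'$. It lies in $\cI_d\otimes\cI_d$ exactly
when it vanishes identically on substituting a missing pair for $(x,y)$, and also
on substituting one for $(x',y')$. Write $F^*(x,y;x',y')=F(x',y';x,y)$.

If $U\in\cI_{n-3}$, then $xy(y-x)U(x,y)$ is a circulation, by (\ref{roots}).
Hence Lemma~\ref{intersection} and linearity show that every
$J\in\cI_{n-3}\otimes\cI_{n-3}$ satisfies
\begin{equation}\label{identity}
\sum_\chi\mu_\chi\,(J-J^*)(e_\chi;e'_\chi)
+\frac12\sum_{v\in V}v^2\!\!\sum_{y,y'\in N(v)}\!\!
\eps_v(y,y')\,y(y-v)\,y'(y'-v)\,J(v,y;v,y')=0 .
\end{equation}
Here $\mu_\chi=xy(y-x)\,x'y'(y'-x')\ne0$, where $e_\chi=(x,y)$ and
$e'_\chi=(x',y')$.

Let $\cF=\cS_{r-3}\otimes\cS_{r-3}$, a space of dimension
$\binom{r-1}{2}^2=\GH(n)$. We have $\cF=\cF^{1}\oplus\cF^{-1}$, where
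$\cF^\eta=\{F\in\cF\mid F^*=\eta F\}$. For $\eta=\pm1$, let
\[
\cK^\eta=\{F\in\cF^\eta\mid F(e_\chi;e'_\chi)=0\text{ for every crossing }\chi\}.
\]
Finally, let
\[
\Delta=(x-x')(x-y')(y-x')(y-y').
\]
Then $\Delta\in\cS_2\otimes\cS_2$ and $\Delta^*=\Delta$. Since edges that cross
have four distinct ends, $\Delta(e_\chi;e'_\chi)\neq0$ for every $\chi$.

\begin{lemma}\label{count}
The drawing $\dd$ has at least $\GH(n)-\dim\cK^{1}-\dim\cK^{-1}$ crossings.
\end{lemma}

\begin{proof}
Let $X$ be the number of crossings. Evaluation at the pairs $(e_\chi;e'_\chi)$
maps $\cF^\eta$ onto a subspace $E^\eta$ of $\CC^X$, with kernel $\cK^\eta$. Take
$F\in\cF^{1}$ and $F'\in\cF^{-1}$, and put
\[
J=c(x,y)\,c(x',y')\,\Delta\,FF'.
\]
Its degree in each variable is at most $4+2(r-3)=n-3$, so
$J\in\cI_{n-3}\otimes\cI_{n-3}$. Moreover $J^*=-J$ and $J(v,y;v,y')=0$. Thus
(\ref{identity}) becomes
\[
\sum_\chi \mu_\chi\,c(e_\chi)\,c(e'_\chi)\,\Delta(e_\chi;e'_\chi)\;
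F(e_\chi;e'_\chi)\,F'(e_\chi;e'_\chi)=0 .
\]
This says that $E^{1}$ and $E^{-1}$ are orthogonal for a diagonal bilinear form
on $\CC^X$ whose coefficients are all nonzero. Therefore
$\dim E^{1}+\dim E^{-1}\le X$.
\end{proof}

\section{Showing that the kernels are zero}\label{kernel}

In view of Lemma~\ref{count}, the odd case of Theorem~\ref{main} rests on the
following statement, whose proof occupies this section.

\begin{proposition}\label{trivial}
$\cK^{1}=\cK^{-1}=\{0\}$.
\end{proposition}

\subsection{The quadratic form of a rotation}

Let $a\ge0$, and let $R$ be a linearly ordered set of $2a+3$ distinct complex
numbers, with sign function $\eps$ defined as above. Let
$\lambda:R\to\CC\setminus\{0\}$ satisfy
\begin{equation}\label{moments}
\sum_{y\in R}\lambda(y)f(y)=0\qquad\text{for every polynomial $f$ of degree at most }2a+1 .
\end{equation}
For $h\in\cP_{2a+1}$ put
\[
L(h)=\sum_{y,y'\in R}\eps(y,y')\lambda(y)\lambda(y')h(y,y').
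\]
This functional depends only on the cyclic order of $R$. For if the first element
$t$ is moved to the end, then $L(h)$ changes by
\[
-2\lambda(t)\sum_{y'\ne t}\lambda(y')h(t,y')+2\lambda(t)\sum_{y\ne t}\lambda(y)h(y,t),
\]
and by (\ref{moments}) both sums equal $-\lambda(t)h(t,t)$. So a rotation
determines the quadratic form $f\mapsto L((y-y')f^2)$ on $\cP_a$. Whatever the
rotation, this form is nondegenerate.

\begin{lemma}\label{rotation}
If $f\in\cP_a$ and $L((y-y')fg)=0$ for all $g\in\cP_a$, then $f=0$.
\end{lemma}

\begin{proof}
Suppose not, and take a counterexample $f$ of least total degree. Given $t\in R$,
shift the order cyclically so that $t$ is in the middle. Let $R^-$ and $R^+$ be
the sets of $a+1$ elements before and after $t$, and put
\[
g_t(y,y')=\prod_{u\in R^+}(y-u)\prod_{u\in R^-}(y'-u)\in\cP_{a+1},
\qquad \tilde g_t(y,y')=g_t(y',y).
\]
At every point of $R\times R$ where $g_t\ne0$ we have $\eps=1$, except that
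$\eps(t,t)=0$. The sum of $\lambda(y)\lambda(y')fg_t$ over all of $R\times R$ is
zero by (\ref{moments}). Arguing in the same way for $\tilde g_t$, we obtain
\begin{equation}\label{corner}
L(fg_t)=-\lambda(t)^2g_t(t,t)f(t,t),\qquad
L(f\tilde g_t)=\lambda(t)^2g_t(t,t)f(t,t).
\end{equation}
Now $g_t-\tilde g_t\in(y-y')\cP_a$, so these two numbers are equal by hypothesis.
Since $g_t(t,t)\ne0$, it follows that $f(t,t)=0$. This holds for $2a+3$ values of
$t$, and $f(y,y)$ has degree at most $2a$. Hence $f=(y-y')f_1$ for some nonzero
$f_1\in\cP_a$.

By (\ref{corner}) we now have $L(fg_t)=0$ for every $t$. The polynomials
$g_t(y,y)=\prod_{u\ne t}(y-u)$ form a basis of the polynomials of degree at most
$2a+2$. So the $g_t$ together with $(y-y')\cP_a$ span $\cP_{a+1}$, and
$L(fg)=0$ for all $g\in\cP_{a+1}$. In particular $L((y-y')f_1g)=0$ for all
$g\in\cP_a$. Thus $f_1$ is a counterexample of smaller degree.
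\end{proof}

\paragraph{Remark.} With $m=2a+3$, the rank of this form is
$(a+1)^2=\floor{m/2}\floor{(m-1)/2}$. This is the diagonal entry of the matrix
$Q$ in~\cite{dmprs}, the number of crossings forced between two stars on the same
$m$ leaves that have the same rotation.

\subsection{A linear system linking the rotations}

Fix $\eta=\pm1$ and $F\in\cK^\eta$. For $v\in V$ put
\[
f_v(y,y')=F(v,y;v,y'),\qquad \lambda_v(y)=y(y-v)c(v,y),
\]
and, for any polynomial $h(y,y')$,
\[
L_v(h)=\sum_{y,y'\in N(v)}\eps_v(y,y')\lambda_v(y)\lambda_v(y')h(y,y').
\]
We aim to show that $f_v$ is in the radical of the form at $v$. At first we can
control only sums over all the vertices. For a Laurent polynomial $h(x,y,y')$ in
$x$ with coefficients in $\cP_{r-2}$, define
\[
\Lambda(h)=\sum_{v\in V}v^2\,L_v\bigl((y-y')\,f_v(y,y')\,h(v,y,y')\bigr).
\]

Let $Z(x,y)$ be a Laurent polynomial in $x$ whose coefficients are polynomials of
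degree at most $r-2$ in $y$. Call $Z$ \emph{admissible} if there is a polynomial
$Y(x,y)$, of degree at most $r+2$ in $x$ and at most $r$ in $y$, such that
\[
Y(v,y)=c(v,y)Z(v,y)\qquad\text{for all } v\in V .
\]
In other words, $cZ$ is to have degree at most $r+2$ in $x$ once the exponents of
$x$ are reduced modulo $n$.

\begin{lemma}\label{tests}
If $Z$ is admissible and $W\in\cS_{r-2}$, then
$\Lambda\bigl(Z(x,y)W(x,y')\bigr)=0$.
\end{lemma}

\begin{proof}
Let $Y$ be as in the definition, and consider
\[
T=\frac{Y(y,x)(x-x')(x-y')-Y(x,y)(y-x')(y-y')}{x-y}\;c(x',y')\,W(x',y').
\]
The numerator is antisymmetric in $x,y$ and has degree at most $r+2$ in each of
them. It is symmetric in $x',y'$ and has degree at most $1$ in each of them.
Hence $T\in\cS_{r+1}\otimes\cS_{r+1}$. If $\{x,y\}$ is a missing pair, then
$Y(x,y)=Y(y,x)=0$, and if $\{x',y'\}$ is a missing pair, then $c(x',y')=0$. So
$T\in\cI_{r+1}\otimes\cI_{r+1}$. Putting $x=x'=v\in V$ gives
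\[
T(v,y;v,y')=(y-y')\,c(v,y)\,c(v,y')\,Z(v,y)\,W(v,y').
\]
As $(r-3)+(r+1)=n-3$, we may apply (\ref{identity}) to $J=FT$. Both $F$ and
$F^*=\eta F$ vanish at every crossing, so the first sum is zero. What remains is
$\frac12\Lambda(Z(x,y)W(x,y'))$.
\end{proof}

\subsection{Reduction by symmetry}

The functional $\Lambda$ depends on the drawing, but the equations of
Lemma~\ref{tests} do not. They are invariant under the cyclic group that
multiplies all variables by a power of $\zeta$. We therefore use monomials, which
are eigenvectors for this group, and take as unknowns
\[
M_k(i,j)=\Lambda(x^ky^iy'^j),\qquad k\in\mathbb{Z},\quad 0\le i,j\le r-2 .
\]
These depend on $k$ only modulo $n$. There is also the symmetry that exchanges
$y$ and $y'$. Since $\eps_v(y,y')(y-y')$ is symmetric and
$f_v(y',y)=\eta f_v(y,y')$, we have
\begin{equation}\label{parity}
M_k(j,i)=\eta M_k(i,j).
\end{equation}
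In what follows we always apply Lemma~\ref{tests} with
\[
W(x,y')=x^py'^q+x^qy'^p,\qquad 0\le p,q\le r-2 .
\]
Monomials $Z$ dispose of all but two residues $k$.

\begin{lemma}\label{most}
$M_k=0$ for $0\le k\le n-3$.
\end{lemma}

\begin{proof}
For $0\le l\le r$ and $0\le i\le r-2$, the monomial $Z=x^ly^i$ is admissible,
with $Y=cZ$. Hence
\begin{equation}\label{monomial}
M_{l+p}(i,q)+M_{l+q}(i,p)=0 .
\end{equation}
Taking $p=q=j$ shows that
\begin{equation}\label{middle}
M_k(i,j)=0\qquad\text{whenever } j\le k\le j+r .
\end{equation}
If $0\le k<j$, take $(l,p,q)=(0,k,j)$ in (\ref{monomial}) to get
$M_k(i,j)=-M_j(i,k)$. If $j+r<k\le 2r-2$, take $(l,p,q)=(r,k-r,j)$ to get
$M_k(i,j)=-M_{r+j}(i,k-r)$. In both cases the right-hand side is zero by
(\ref{middle}).
\end{proof}

\subsection{The tridiagonal blocks}

It remains to deal with the two matrices $A=M_{-1}$ and $B=M_{-2}$. Write
$[k]=\sin k\theta$. Then $[0]=0$, and $[k]>0$ for $1\le k\le r$, and
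\[
[k+1]-2\cos\theta\,[k]+[k-1]=0 .
\]
With $u=y/x$, define
\[
Z_1=x^{-2}\sum_{i=0}^{r-2}[i+1]\,u^i,\qquad
Z_2=x^{-1}\sum_{i=0}^{r-2}[r-1-i]\,u^i .
\]
Since $c=x^2(1-2\cos\theta\,u+u^2)$, the recurrence makes the products $cZ_1$ and
$cZ_2$ telescope. Modulo $x^n-1$ we find
\begin{align*}
cZ_1&=[1]-[r]u^{r-1}+[r-1]u^r
\ \equiv\ [1]-[r]\,x^{r+2}y^{r-1}+[r-1]\,x^{r+1}y^r,\\
cZ_2&=x\bigl([r-1]-[r]u+[1]u^r\bigr)
\ \equiv\ [r-1]\,x-[r]\,y+[1]\,x^{r+2}y^r .
\end{align*}
So $Z_1$ and $Z_2$ are admissible.

The exponents of $x$ in $Z_1(x,y)W(x,y')$ and $Z_2(x,y)W(x,y')$ lie between $-r$
and $r-3$. By Lemma~\ref{most}, only the terms with exponent $-1$ or $-2$
contribute to $\Lambda$. Reading off these terms, Lemma~\ref{tests} gives, for
all $0\le p,q\le r-2$,
\begin{gather}
[p]\,A(p-1,q)+[q]\,A(q-1,p)+[p+1]\,B(p,q)+[q+1]\,B(q,p)=0,\label{R1}\\
\begin{split}
[r-1-p]\,A(p,q)&+[r-1-q]\,A(q,p)\\
&+[r-2-p]\,B(p+1,q)+[r-2-q]\,B(q+1,p)=0 .
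\end{split}\label{R2}
\end{gather}
A term with an index outside $\{0,\dots,r-2\}$ has coefficient $[0]=0$, and is
understood to be absent.

This system splits into blocks indexed by $w=0,\dots,2r-3$. Block $w$ involves
the entries $A(i,j)$ with $i+j=w-1$ and the entries $B(i,j)$ with $i+j=w$. Its
equations are (\ref{R1}) for $p+q=w$ and (\ref{R2}) for $p+q=w-1$. If we use
(\ref{parity}) and order the entries by $|i-j|$, then each block is tridiagonal.

\begin{lemma}\label{blocks}
$A=B=0$.
\end{lemma}

\begin{proof}
Suppose first that $\eta=-1$. We show by induction on $|i-j|$ that
$A(i,j)=B(i,j)=0$. The diagonal entries vanish by (\ref{parity}). For $p=q$,
equation (\ref{R1}) now reads $2[p]A(p-1,p)=0$ and equation (\ref{R2}) reads
$2[r-2-p]B(p+1,p)=0$. This settles the case $|i-j|=1$.

Let $j-i\ge2$. In (\ref{R1}) with $(p,q)=(j,i+1)$, the entry $A(i,j)$ has
coefficient $[i+1]>0$, and all other entries are closer to the diagonal. In
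(\ref{R2}) with $(p,q)=(j-1,i)$, the entry $B(j,i)$ has coefficient $[r-1-j]>0$,
and all other entries are closer to the diagonal. Hence $A(i,j)=B(j,i)=0$, which
by (\ref{parity}) completes the induction.

Now suppose that $\eta=1$. Here we use diagonal dominance. Fix $w$, and let
$\alpha$ and $\beta$ be the largest absolute values of the entries of $A$ and of
$B$, respectively, in block $w$. The maximum of an empty set is taken to be $0$.
Write $\sigma_k=\sin(k\pi/n)$, so that
\[
[i]+[j]=2\,\sigma_{i+j}\cos\frac{(i-j)\pi}{n},\qquad \sigma_{n-k}=\sigma_k .
\]
Since $0\le w\le n-4$, we have $\sigma_w,\sigma_{w+4}\ge0$ and $\sigma_{w+2}>0$.
Also $\cos((p-q)\pi/n)>0$ for $0\le p,q\le r-2$.

All the coefficients in (\ref{R1}) and (\ref{R2}) are nonnegative. For $p+q=w$,
equation (\ref{R1}) gives
\[
\bigl([p+1]+[q+1]\bigr)\,|B(p,q)|\le\bigl([p]+[q]\bigr)\,\alpha .
\]
For $p+q=w-1$, equation (\ref{R2}) gives
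\[
\bigl([r-1-p]+[r-1-q]\bigr)\,|A(p,q)|\le\bigl([r-2-p]+[r-2-q]\bigr)\,\beta .
\]
In each inequality the two sides have the same cosine factor. Cancel it, and note
that $\sigma_{2r-1-w}=\sigma_{w+2}$ and $\sigma_{2r-3-w}=\sigma_{w+4}$. We obtain
\[
\sigma_{w+2}\,\beta\le\sigma_w\,\alpha,\qquad
\sigma_{w+2}\,\alpha\le\sigma_{w+4}\,\beta .
\]
Thus $\sigma_{w+2}^2\,\alpha\le\sigma_w\sigma_{w+4}\,\alpha$. But
$\sigma_{w+2}^2-\sigma_w\sigma_{w+4}=\sigma_2^2>0$. So $\alpha=0$, and then
$\beta=0$.
\end{proof}

\subsection{Conclusion: proofs of Proposition~\ref{trivial} and Theorem~\ref{main}}

\begin{proof}[Proof of Proposition~\ref{trivial}]
Suppose that $\cK^\eta\neq\{0\}$, and let $F$ be a nonzero element of least total
degree. By Lemmas~\ref{most} and~\ref{blocks}, $M_k=0$ for every $k$. That is,
\[
\sum_{v\in V}v^{k+2}L_v\bigl((y-y')f_v\,g\bigr)=0
\qquad\text{for all } k\in\mathbb{Z}\text{ and } g\in\cP_{r-2}.
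\]
Fourier inversion on the cyclic group $V$ now separates the vertices:
\begin{equation}\label{local}
L_v\bigl((y-y')f_v\,g\bigr)=0\qquad\text{for all } v\in V\text{ and } g\in\cP_{r-2}.
\end{equation}

Fix $v$, and choose any $z\in N(v)$. Let $a=r-3$, let $R=N(v)\setminus\{z\}$ with
the order inherited from $N(v)$, and let $\lambda(y)=(y-z)\lambda_v(y)$. Then
$|R|=2a+3$. The polynomial $\lambda$ is nonzero on $R$ and zero on
$V\setminus R$. It equals $y$ times a polynomial of degree $4$, and
$4+(2a+1)=n-2$, so (\ref{moments}) follows from (\ref{roots}). The functional $L$
for these data is
\[
L(h)=L_v\bigl((y-z)(y'-z)h\bigr).
\]
By (\ref{local}), the polynomial $f_v\in\cP_a$ satisfies the hypothesis of
Lemma~\ref{rotation}. Hence $f_v=0$.

So the polynomial $F(x,y;x,y')$ vanishes for the $n$ values $x\in V$. Its degree
in $x$ is at most $2r-6<n$, so it is identically zero, and $x-x'$ divides $F$. As
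$F$ is symmetric in $x,y$ and in $x',y'$, all four factors of $\Delta$ divide
$F$. The quotient $F/\Delta$ lies in $\cF^\eta$. It vanishes at every crossing,
because $F$ does and $\Delta$ does not. So it is a nonzero element of $\cK^\eta$
of smaller degree, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By (\ref{upper}), it is enough to show that $\Cr(\Cn_n)\ge\GH(n)$. For $n\le6$ we
have $\GH(n)=0$. For odd $n\ge7$ the bound follows from Lemma~\ref{count} and
Proposition~\ref{trivial}.

For even $n\ge8$ we repeat the counting argument of~\cite{guyhill}. Deleting a
vertex of $\Cn_n$ leaves the complement of a path on $n-1$ vertices, which
contains $\Cn_{n-1}$. Each crossing of an optimal drawing of $\Cn_n$ survives in
exactly $n-4$ of the $n$ drawings obtained in this way. Hence
\begin{equation}\label{even}
\Cr(\Cn_n)\ge\frac{n}{n-4}\,\GH(n-1)
=\frac{n}{n-4}\cdot\frac{(n-4)^2(n-6)^2}{64}=\GH(n),
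\end{equation}
as required.
\end{proof}

\section{Consequences for complements of paths and for optimal drawings}
\label{consequences}

Let $\overline{P}_n$ be the complement of the path on $n$ vertices. It is
obtained from $\Cn_n$ by adding one edge. Since equality holds in (\ref{even}),
this edge costs nothing when $n$ is odd.

Indeed, let $n\ge8$ be even, and take any optimal drawing of $\Cn_n$. Its $n$
vertex-deleted subdrawings are drawings of $\overline{P}_{n-1}$. Each has at
least $\GH(n-1)$ crossings, and their average number of crossings is
$\frac{n-4}{n}\GH(n)=\GH(n-1)$. So each has exactly $\GH(n-1)$ crossings. This
determines $\Cr(\overline{P}_{n-1})$. It also shows that the edges at any one
vertex take part in exactly $\GH(n)-\GH(n-1)$ crossings. We have proved the
following.

\begin{theorem}
For odd $n\ge7$,
\[
\Cr(\overline{P}_n)=\frac{(n-3)^2(n-5)^2}{64}.
\]
For even $n\ge8$, in every optimal drawing of $\Cn_n$ the edges at each vertex
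take part in exactly $(n-4)(n-6)^2/16$ crossings. \qed
\end{theorem}

For odd $n$ we have $\GH(n)=H(n-2)$. Together with~\cite{openai},
Theorem~\ref{main} therefore gives
\[
\Cr(\Cn_n)=\Cr(K_{n-2})\qquad\text{for odd } n\ge3 .
\]
Thus removing a Hamilton cycle from a complete graph of odd order saves exactly
as many crossings as removing two vertices.

We finish by noting two things that our argument does not give. It does not
determine $\Cr(\overline{P}_n)$ for even $n$. Nor does it cover the complement of
a disjoint union of several cycles, since the labelling by roots of unity and the
positivity of the numbers $[k]$ both rely on the deleted edges forming a single
cycle.

\end{document}
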